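\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CX}{\mathcal X}
\newcommand{\bA}{\mathbf A}
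\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\sN}{\mathsf N}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\Krat}{\CK_{\mathrm{rat}}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\spec}{Spec}

\begin{document}

\title[Irrational equidistribution and joint ergodicity]{Irrational equidistribution and joint ergodicity for commuting transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis and Kuca proved that the rational Kronecker factors are characteristic for multiple ergodic averages of commuting transformations along sequences that are good for irrational equidistribution and for seminorm control. We construct three sequences which show that the second assumption cannot be deleted. For ergodic transformations, however, we replace it by the decay of rational exponential sums, and for totally ergodic transformations we remove it altogether. The positive results rest on a theorem valid for all commuting systems: if each pair of the sequences is good for irrational equidistribution, then a factor built from compact extensions is characteristic. In particular, commuting weakly mixing transformations are jointly ergodic along such sequences.
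\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and main goals}
Let $(X,\CX,\mu,T_1,\ldots,T_\ell)$ be a \emph{system}, that is, a Lebesgue probability space with commuting invertible measure preserving transformations, and let $a_1,\ldots,a_\ell\colon\N\to\Z$ be sequences. We ask to what extent the behavior in $L^2(\mu)$ of the averages
\begin{equation}\label{E:av}
\frac1N\sum_{n=1}^N T_1^{a_1(n)}f_1\cdots T_\ell^{a_\ell(n)}f_\ell,\qquad f_1,\ldots,f_\ell\in L^\infty(\mu),
\end{equation}
is decided by the exponential sums
\[
S_N(t):=\frac1N\sum_{n=1}^N e(a_1(n)t_1+\cdots+a_\ell(n)t_\ell),\qquad t\in\T^\ell.
\]
For $\ell=1$ the spectral theorem gives the answer. For longer averages, the basic criteria are due to Frantzikinakis \cite{Fr} when $T_1=\cdots=T_\ell$, and to Frantzikinakis and Kuca \cite{FK} in general. The version that applies to arithmetic sequences such as polynomials is \cite[Theorem~2.2]{FK}. It states that the rational Kronecker factors are characteristic for \eqref{E:av} under two assumptions: that $S_N(t)\to0$ for all non-rational $t$, and that the averages are controlled by some Gowers--Host--Kra seminorm.

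The second assumption is much the harder one to check. It has been verified one family at a time through repeated use of the van der Corput inequality, for instance for polynomials \cite{CFH,FK} and Hardy sequences \cite{DKKST}; see the survey \cite{Ku}. Frantzikinakis \cite[Problem~1]{Fr} asked whether it is superfluous for one transformation in the special case where $S_N(t)\to0$ for all $t\neq0$. We treat the corresponding question for \cite[Theorem~2.2]{FK}, where the sequences may be unevenly distributed in residue classes. The answer depends on how uneven that distribution is.

\begin{enumerate}
\item (A criterion without seminorm control) For ergodic $T_1,\ldots,T_\ell$, Theorem~\ref{T:main} replaces seminorm control by the requirement that $\limsup_N|S_N(t)|$ tends to $0$ as the denominator of the rational point $t$ grows.
\item (Totally ergodic transformations) Corollary~\ref{C:total} characterizes by exponential sums alone the sequences that are jointly ergodic for all commuting totally ergodic transformations.
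\item (A counterexample) Theorem~\ref{T:counter} shows that \cite[Theorem~2.2 and Corollary~2.3]{FK} become false if seminorm control is simply deleted, even for one ergodic transformation.
\item (Characteristic factors under a pairwise assumption) Theorem~\ref{T:distal} gives, for every system, a characteristic factor built from compact extensions. It assumes equidistribution only for pairs of the sequences. As a consequence, the weak mixing theorems \cite{Be} and \cite[Corollary~2.9]{FK} extend from polynomials to general sequences.
\end{enumerate}
No growth or regularity condition is imposed on the sequences.

\subsection{Structure of the paper}
Section~\ref{S:results} contains the statements, and Sections~\ref{S:back} and~\ref{S:prep} the background and the induction scheme. Theorem~\ref{T:distal} is reduced to a statement about bundles of abelian groups in Section~\ref{S:reduction}, and that statement is proved in Section~\ref{S:bundles}. Theorems~\ref{T:main} and~\ref{T:counter} are proved in Sections~\ref{S:main} and~\ref{S:counter}. The construction in Section~\ref{S:counter} can be read independently.

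\subsection{Definitions and notation}
We write $[N]=\{1,\ldots,N\}$, $\E_{n\in[N]}=\frac1N\sum_{n=1}^N$, $\T=\R/\Z$, $e(t)=e^{2\pi it}$ and $Tf=f\circ T$. A point of $\T^\ell$ is \emph{rational} if all its coordinates are, and a measure is \emph{continuous} if it has no atoms. The set $\spec(T)$ consists of those $t\in\T$ for which $e(t)$ is an eigenvalue of $T$, and $\Krat(T)$ is generated by the eigenfunctions with rational $t$. Factors $\mathcal Y_1,\ldots,\mathcal Y_\ell$ are \emph{characteristic} for \eqref{E:av} if these averages tend to $0$ in $L^2(\mu)$ whenever $\E(f_j|\mathcal Y_j)=0$ for some $j$. The sequences are \emph{jointly ergodic} for a system if \eqref{E:av} always tends to $\prod_j\int f_j\,d\mu$ in $L^2(\mu)$.

\section{Main results}\label{S:results}

\subsection{Joint ergodicity for general sequences}
\begin{definition}
The sequences $a_1,\ldots,a_\ell\colon\N\to\Z$ are
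\begin{itemize}
\item \emph{good for irrational equidistribution} if $S_N(t)\to0$ for every non-rational $t\in\T^\ell$;
\item \emph{good for rational convergence} if $S_N(t)$ converges for every rational $t\in\T^\ell$;
\item \emph{good for rational decay} for a system if, for every $\delta>0$, only finitely many rational $t\in\spec(T_1)\times\cdots\times\spec(T_\ell)$ satisfy $\limsup_N|S_N(t)|>\delta$.
\end{itemize}
\end{definition}
The first two notions are those of \cite{FK}.

\begin{theorem}\label{T:main}
Let $(X,\CX,\mu,T_1,\ldots,T_\ell)$ be a system with $T_1,\ldots,T_\ell$ ergodic. If $a_1,\ldots,a_\ell$ are good for irrational equidistribution, and good for rational decay for this system, then $\Krat(T_1),\ldots,\Krat(T_\ell)$ are characteristic for \eqref{E:av}.
\end{theorem}

\begin{remarks}
$\bullet$ Rational decay is automatic if each $T_j$ has finitely many rational eigenvalues. It is also automatic if $S_N(t)\to0$ for all $t\neq0$, so the theorem includes the case asked about in \cite[Problem~1]{Fr}.

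$\bullet$ For linearly independent integer polynomials with zero constant terms, the two assumptions are Weyl's theorem and the decay of complete exponential sums.

$\bullet$ If $T_1=\cdots=T_\ell$ and the decay holds over all rational $t$, then ergodicity can be dropped by ergodic decomposition. We do not know whether it can be dropped for distinct transformations.
\end{remarks}

The next result removes the seminorm assumption from \cite[Corollary~1.2]{Fr} and extends that result to commuting transformations.

\begin{corollary}\label{C:total}
For $a_1,\ldots,a_\ell\colon\N\to\Z$, the following are equivalent:
\begin{enumerate}
\item $S_N(t)\to0$ for every nonzero $t\in\T^\ell$ each of whose coordinates is irrational or $0$.
\item The sequences are jointly ergodic for every system with $T_1,\ldots,T_\ell$ totally ergodic.
\end{enumerate}
\end{corollary}

\subsection{A counterexample}
Rational decay cannot be omitted from Theorem~\ref{T:main}.

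\begin{theorem}\label{T:counter}
There are sequences $a_1,a_2,a_3\colon\N\to\Z$ that are good for irrational equidistribution and rational convergence, and an ergodic transformation $T$, such that for $T_1=T_2=T_3=T$ the averages \eqref{E:av} diverge in $L^2(\mu)$ for some bounded $f_1,f_2,f_3$. In particular, $\Krat(T)$ is not characteristic, and the sequences are not good for seminorm control in the sense of \cite{FK}.
\end{theorem}

We do not know whether such an example exists with two sequences.

\subsection{Characteristic factors under a pairwise assumption}
The example is a compact extension of an odometer. The next result shows that every obstruction comes from compact extensions, with no ergodicity or decay assumption.

\begin{definition}
A sequence $h\colon\N\to\Z^d$ is \emph{diffuse} if $\int|\E_{n\in[N]}\,e(h(n)\cdot t)|\,d\tau(t)\to0$ for every continuous probability measure $\tau$ on $\T^d$. The \emph{mixed distal factor} $\CO$ of a system is the smallest factor over which each of its transformations $T_j$ is relatively weakly mixing.
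\end{definition}
A sequence that is good for irrational equidistribution is diffuse. For one transformation, $\CO$ is Furstenberg's maximal distal factor.

\begin{theorem}\label{T:distal}
Let $\eta\in[m]^\ell$, and let each of $a_1,\ldots,a_\ell\colon\N\to\Z$ be diffuse. For $i\neq j$, suppose that $(a_i,a_j)$ is diffuse if $\eta_i\neq\eta_j$, and that $a_i-a_j$ is diffuse if $\eta_i=\eta_j$. Then for every system $(X,\CX,\mu,T_1,\ldots,T_m)$, the factor $\CO$ is characteristic for the averages
\[
\E_{n\in[N]}\,T_{\eta_1}^{a_1(n)}f_1\cdots T_{\eta_\ell}^{a_\ell(n)}f_\ell.
\]
\end{theorem}

If all $T_j$ are weakly mixing, then $\CO$ is trivial, and we obtain the following.

\begin{corollary}
Let each of $a_1,\ldots,a_\ell\colon\N\to\Z$ be diffuse. If all pairs $(a_i,a_j)$, $i\neq j$, are diffuse, then the sequences are jointly ergodic for all commuting weakly mixing $T_1,\ldots,T_\ell$. When $T_1=\cdots=T_\ell$, it suffices that the differences $a_i-a_j$ are diffuse.
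\end{corollary}

\subsection{Key ideas and obstacles}
Theorem~\ref{T:distal} fails for general countable abelian groups. Let $\K$ be the algebraic closure of $\mathbb F_2$, let $\K^\times$ act on the dual of $(\K,+)$, and let $f$ be evaluation at $1$. The action is mixing, and $T^uf\cdot T^{1+u}f=f$, as in Ledrappier's example \cite{Le}. Yet the pairs $(u,1+u)$, $u\in\mathbb F_{2^{N!}}\setminus\{0,1\}$, are equidistributed, by the estimate for Jacobi sums. The proof must therefore use finite generation.

We first show that any failure of Theorem~\ref{T:distal} comes from exact relations among characters, as in this example. The plan of extracting groups of characters from a shortest failing correlation appears, for one mixing transformation, in the recent solution of Rokhlin's problem \cite{OA}. Our construction is different. It is modeled on one-basedness and on Hrushovski's group configuration theorem in model theory \cite{Pi}.

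The groups of characters vary from point to point. The main obstacle is that we can only compare two of them when the Kronecker coordinates of their base points differ by a typical point of a measure $\sigma$, which may be singular. We show that $\sigma$ gives no mass to weak Dirichlet sets (see \cite{HMP} for this notion and for generalized characters). Together with Austin's method of sated extensions \cite{Au}, this yields enough symmetries of each group to produce a module over a finitely generated abelian group. The relations are then excluded by valuations, as in the study of non-mixing shapes \cite{EW}.

For Theorem~\ref{T:main} it remains to treat compact extensions of the rational Kronecker factor. We do this by linearizing a cocycle identity, which is the only place where rational decay is needed.

\section{Ergodic background and definitions}\label{S:back}

Fix $m$ and let $G=\Z^m$, with standard basis $e_1,\ldots,e_m$. We regard a system as an action $(T^g)_{g\in G}$ and denote it by a single letter. Factors are invariant sub-$\sigma$-algebras modulo null sets. We write $AB$ for the factor generated by $A$ and $B$, $E_A$ for conditional expectation, $f\perp A$ if $E_Af=0$, and $A\ind_CB$ if $A$ and $B$ are conditionally independent over $C$.

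\subsection{Closed factors}
Let $W$ be a factor of a system $Y$. By the Furstenberg--Zimmer theory \cite{Fu77,Fu81,KL}, the maximal $T_j$-compact extension $K_j(W)\supset W$ is a factor with the following property. For bounded $f$, we have $f\perp K_j(W)$ if and only if
\begin{equation}\label{E:wm}
\E_{n\in[N]}\,\norm{E_W(h\cdot T_j^nf)}_2^2\to0
\end{equation}
for $h=\bar f$, and then \eqref{E:wm} holds for all bounded $h$. The factor $K_j(W)$ contains all eigenfunctions of $T_j$.

We call $W$ \emph{closed} if $K_j(W)=W$ for all $j$. Applying $K_1,\ldots,K_m$ cyclically and transfinitely, we reach after countably many steps the smallest closed factor $\cl W\supset W$. The closure of the trivial factor is $\CO=\CO(Y)$. Taking closures commutes with restriction to an invariant set and to almost every ergodic component. If $W$ is closed in each of countably many extensions, then it is closed in their relative product over $W$.

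\begin{lemma}\label{L:ind}
Let $A,B,C$ be factors of $Y$ with $A\ind_CB$.
\begin{enumerate}
\item If $C\subset A$, then on $L^2(A)$ the operator $E_{\cl{BC}}$ is the projection onto the closure of $C$ in the system $A$. In particular, $E_{\cl C}$ commutes with $E_A$ whenever $C\subset A$.
\item $\cl{AC}\ind_{\cl C}\cl{BC}$, and hence $\cl{AC}\cap\cl{BC}=\cl C$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we may assume $C\subset B$. Let $C'$ be $K_j(C)$ computed in $A$, and let $B'=K_j(B)$. Since $E_B=E_C$ on $L^2(A)$, \eqref{E:wm} shows that any $f\in L^\infty(A)$ with $f\perp C'$ satisfies $f\perp B'$. If $f\in L^\infty(Y)$ and $f\perp B'$, then $f\perp C'$, because $E_C(h\cdot T_j^nE_Af)=E_CE_B(h\cdot T_j^nf)$ for $h\in L^\infty(A)$. Thus $C'\subset B'$ and $A\ind_{C'}B'$. Iterate, using martingale convergence at limit stages. For (ii), part (i) gives $A\cl C\ind_{\cl C}\cl{BC}$, and we apply (i) again with the two sides exchanged.
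\end{proof}

In particular, if $f\perp\cl W$, then in $Y\times_WY$ the function $f\otimes1$ is orthogonal to the closure of the second coordinate. Therefore
\begin{equation}\label{E:square}
f\perp\cl W\quad\Longrightarrow\quad f\otimes\bar f\perp\CO(Y\times_WY).
\end{equation}

\subsection{Bundles of abelian groups}
A \emph{bundle} $M$ over a system $(W,\mu)$ is a measurable family of countable abelian groups $M_w$, with isomorphisms $T^g\colon M_w\to M_{T^gw}$ that form an action. Let $\Sigma$ be the set of nonzero elements of all fibers, with the product of $\mu$ and counting measure. A \emph{section} is a measurable map $w\mapsto x(w)\in M_w\setminus\{0\}$ defined on a subset of $W$; we identify it with its image in $\Sigma$. Let $W\ltimes\widehat M$ be the extension of $W$ whose fibers are the dual groups with Haar measure.

We call $M$ \emph{aperiodic} if no $T_j$ preserves a subset of $\Sigma$ of finite positive measure. By the mean ergodic theorem and \eqref{E:wm}, this means that $W$ is closed in $W\ltimes\widehat M$. Aperiodicity passes to sub-bundles, increasing unions and pullbacks to extensions of $W$.

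The elements lying in $T_j$-invariant sets of finite measure form, together with $0$, a sub-bundle. Dividing repeatedly by these, we see that every sub-bundle $\sN\subset M$ lies in a smallest sub-bundle $\cl\sN$ with aperiodic quotient. This operation commutes with pullbacks. A homomorphism that maps $\sN$ into $\sN'$ maps $\cl\sN$ into $\cl{\sN'}$. An aperiodic sub-bundle embeds in each of the successive quotients, so
\begin{equation}\label{E:sub}
\sN\subset M'\subset M\ \text{ and }\ M'/\sN\text{ aperiodic}\quad\Longrightarrow\quad\cl\sN\cap M'=\sN.
\end{equation}

\section{Preparation for the main results}\label{S:prep}

\subsection{The induction scheme}\label{SS:scheme}
Let $(\nu_N)$ be probability measures on $\Z^k$. A bounded function $F$ on $\Z^k$ is \emph{null} if $\int|F|\,d\nu_N\to0$. Diffuse maps $h\colon\Z^k\to H\cong\Z^d$ are defined as before, with $\nu_N$ in place of $\E_{n\in[N]}$. If $h$ is diffuse and $\tau$ is continuous, then $\hat\tau\circ h$ is null, since $|\hat\tau|^2$ is also the transform of a continuous measure. Taking for $\tau$ the image of a Gaussian measure on a line, we get
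\begin{equation}\label{E:strip}
\nu_N\{a\colon|\omega(h(a))|\leq C\}\to0\quad\text{for every nonzero homomorphism }\omega\colon H\to\R\text{ and }C>0.
\end{equation}

\begin{proposition}\label{P:main}
Let $\eta\in[m]^k$, and put $g_i=a_ie_{\eta_i}$ for $a\in\Z^k$. Suppose that each $a_i$ is diffuse in $\Z$, and that each $g_i-g_j$, $i\neq j$, is diffuse in $G_{ij}=\Z e_{\eta_i}+\Z e_{\eta_j}$. Then for every system, $\int\prod_{i\in[k]}T^{g_i}f_i\,d\mu$ is null whenever the $f_i$ are bounded and one of them is orthogonal to $\CO$.
\end{proposition}

This implies Theorem~\ref{T:distal}. Indeed, expand the square of the $L^2$ norm, and take $k=2\ell$ and for $\nu_N$ the law of $(a_1(n),\ldots,a_\ell(n),a_1(n'),\ldots,a_\ell(n'))$ with $n,n'\in[N]$. The pairs $(a_i(n),a_j(n'))$ are diffuse, because a continuous measure on $\T^2$ is a sum of two measures each having a continuous marginal. Their differences are then diffuse as well.

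We prove Proposition~\ref{P:main} by induction on $k$, for all $m$ at once. The case $k=1$ is trivial, and the case $k=2$ follows from the spectral theorem. \emph{Until the end of Section~\ref{S:bundles}, we assume that $k\geq3$, that the proposition holds for $k-1$, and that it fails for $k$}, say with $f_1\perp\CO$.

Discarding unused transformations only makes $\CO$ smaller, so we may assume that $G_{12},\ldots,G_{1k}$ generate $G$. Pass to the Cartesian square, using \eqref{E:square}, and then to a suitable ergodic component, using dominated convergence. This gives an ergodic system $Y_0$ and bounded functions with $f_1\perp\CO$ such that $\iint\prod_iT^{g_i}f_i\,d\mu\,d\nu_N\not\to0$. Fix a nonprincipal ultrafilter along which the limit is nonzero, and let $\M F$ be the limit of $\int F\,d\nu_N$ along it.

\subsection{Limit joinings}\label{SS:join}
For any system $Y$, define a self-joining $\lambda$ by
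\[
\int f_1\otimes\cdots\otimes f_k\,d\lambda=\M\int\prod_{i\in[k]}T^{g_i}f_i\,d\mu,
\]
and put $Y^*=(Y^k,\lambda)$. For a factor $W$ of $Y$, let $W_i$ be its copy in coordinate $i$, and let $W_*=W_2\cdots W_k$. The conditional expectation of $\bigotimes_rf_r$ on $Y_i$ is the weak limit $\M\prod_rT^{g_r-g_i}f_r$. In particular, it does not change when $Y$ is replaced by an extension.

If $W$ is closed, $f_i$ is $W$-measurable and $f_j\perp W$ for some $j\ne i$, then
\begin{equation}\label{E:key}
\int f_1\otimes\cdots\otimes f_k\,d\lambda=0.
\end{equation}
Indeed, by the Cauchy--Schwarz inequality it suffices that $\norm{E_W\prod_{r\neq i}T^{g_r}f_r}_2^2$ is null. This is a correlation of the $k-1$ functions $f_r\otimes\bar f_r$ on $Y\times_WY$, so \eqref{E:square} and the induction hypothesis apply.

\subsection{The two-dimensional marginals}\label{SS:sigma}
For $t\in\widehat G$ and $i\geq2$, let $\varphi_i(t)=\M\,t(g_i-g_1)$, and let $\varphi=\prod_{i\geq2}|\varphi_i|^2$. Recall that a set is \emph{scattered} if each of its nonempty subsets has an isolated point.

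For $\delta>0$, the set $\{|\varphi_i|>\delta\}$, regarded as a subset of $\widehat G_{1i}$, is scattered. Suppose instead that it contains a nonempty set $B$ without isolated points. Given $2^r$ points of $B$, there is $N_r>r$ such that $|\int t(g_i-g_1)\,d\nu_{N_r}|>\delta$ at all of them, and hence on small disjoint closed balls around them. Choose two points of $B$ in the interior of each ball and repeat. The resulting Cantor set carries a continuous measure, contrary to diffuseness.

Since $\{\varphi>\delta\}$ embeds in a finite product of scattered sets, it is scattered, and therefore countable. Let $\Theta$ be the countable group generated by $\{\varphi>0\}$, and let $Z$ be its compact dual, on which $G$ acts by an ergodic rotation. As $\varphi$ is positive definite, there is a probability measure $\sigma$ on $Z$ with $\int t\,d\sigma=\varphi(t)$ for $t\in\Theta$.

Replace $Y_0$ by an ergodic joining with $Z$. All the ergodic systems $Y$ used in Sections~\ref{S:reduction} and~\ref{S:bundles} will then have a factor map $z\colon Y\to Z$; let $\mu_z$ be the fiber measures. By the spectral theorem, the Markov operator $Q_i=\M\,T^{g_i-g_1}$ of the $(1,i)$ marginal of $\lambda$ is the spectral multiplier $\varphi_i$. Therefore
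\begin{equation}\label{E:chain}
Q_2Q_2^*\cdots Q_kQ_k^*\ \text{ is the Markov operator of the joining }\iint\mu_z\times\mu_{z+s}\,dz\,d\sigma(s).
\end{equation}

\begin{lemma}\label{L:dirichlet}
\begin{enumerate}
\item For every nonzero $\psi\in L^2(\sigma)$ there is $\varepsilon>0$ such that only finitely many $t\in\Theta$ satisfy $\norm{t\psi-\psi}_2<\varepsilon$.
\item Let $\xi,\xi'$ be measurable maps from $Z$ to a standard Borel space. For $dz\,d\sigma$-almost every $(z,s)$ with $\xi(z)=\xi'(z+s)$, the point $\xi(z)$ is an atom of the law of $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The weak* limits in $L^\infty(\sigma)$ of sequences of distinct elements of $\Theta$ form a compact set that is closed under conjugation and multiplication. If (i) fails, this set contains a function $u$ equal to $1$ on $\{\psi\neq0\}$. It then contains $1_S=\lim_n|u|^{2n}$, and $\sigma(S)>0$. Taking quotients of terms of a sequence that converges both to $1_S$ and in $\widehat G$, we find $t_n\in\Theta\setminus\{1\}$ with $t_n\to1_S$ weak* and $t_n\to1$ in $\widehat G$. Let $\delta=\sigma(S)/2$ and
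\[
B=\Big\{t\in\Theta\colon\varphi(t)>\delta,\ \operatorname{Re}\int_St\,d\sigma>\delta\Big\}.
\]
Then $1\in B$, and $t\in B$ implies $tt_n\in B$ for large $n$. So $B\subset\{\varphi>\delta\}$ has no isolated point, a contradiction.

(ii) We may assume that $\xi,\xi'$ take values in $\T$. Suppose that the set $\mathcal E$ of pairs violating the conclusion has positive measure. By separability of the measure algebra of $\sigma$, there is $S$ with $\sigma(S)>0$ such that $A=\{z\colon\sigma(\mathcal E_z\triangle S)<\varepsilon^2\}$ has positive measure for every $\varepsilon>0$. For small $\varepsilon$, the law of $\xi$ on $A$ is continuous. Put $u=1_A/\norm{1_A}_2$ and $f_n=e(n\xi)u$. By Wiener's lemma, $f_n\to0$ weakly along a subsequence.

In $L^2(Z\times S)$, the function $f_n(z-s)$ is within $2\varepsilon$ of $e(n\xi'(z))u(z-s)$. Let $E$ be the conditional expectation in $s$ on a finite partition of $S$, so fine that it moves $u(z-s)$ by at most $\varepsilon$. By Parseval's identity in $z$,
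\[
\sum_{t\in\Theta}|\hat f_n(t)|^2\,\norm{t-Et}_{L^2(S)}^2\leq9\varepsilon^2.
\]
Hence infinitely many $t$ are within $4\varepsilon$ of the finite-dimensional range of $E$. Taking quotients, infinitely many $t$ satisfy $\norm{t-1}_{L^2(S)}\leq9\varepsilon$. This contradicts (i) for $\psi=1_S$.
\end{proof}

\section{Proof of Theorem~\ref{T:distal} -- Reduction to bundles of abelian groups}\label{S:reduction}

In this section we derive the following from the assumed failure of Proposition~\ref{P:main}.

\begin{proposition}\label{P:bundle}
There are an aperiodic bundle over an ergodic extension $W$ of $Z$, and sections $x_1,\ldots,x_k$, such that
\begin{equation}\label{E:relation}
\M\,\mu\Big\{w\colon\sum_{i\in[k]}T^{-g_i}x_i(T^{g_i}w)=0\Big\}>0.
\end{equation}
\end{proposition}

\subsection{Commuting projections}
For a system $Y$, define $\Phi\colon L^2(Y)\to L^2(Y^*)$ by $\Phi f=E_{\cl{Y_*}}f(y_1)$, and let $\CA(Y)=(\ker\Phi)^\perp$. Let $\CD(Y)\subset\CA(Y)$ be the closed span of the \emph{dual functions} $E_{Y_1}(f_2\otimes\cdots\otimes f_k)$. By \eqref{E:key}, if $W$ is closed, then $E_W$ maps $\CD(Y)$ into $\CD(W)\subset\CD(Y)$.

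\begin{lemma}\label{L:commute}
The projections onto closed factors preserve $\CA(Y)$ and commute on it.
\end{lemma}
\begin{proof}
For closed $W$ and $i\geq2$, let $W^{(i)}$ be generated by $W_i$ and the $Y_r$ with $r\neq1,i$. By \eqref{E:key},
\[
Y_1\ind_{W_1}W^{(i)}\qquad\text{and}\qquad W_1\ind_{W_*}Y_*.
\]
By Lemma~\ref{L:ind}, the first relation gives $f(y_1)\perp\cl{W^{(i)}}$ when $f\perp W$, and the second shows that $\Phi f$ is $\cl{W_*}$-measurable when $f\in L^2(W)$. Thus $\Phi E_W=E_{\cl{W^{(i)}}}\Phi$, so $E_W$ preserves $\ker\Phi$ and $\CA(Y)$.

By \eqref{E:key} with $f_1=1$, the factors $Y_2,\ldots,Y_k$ are mutually independent over $\CO_*$. So for closed $V$ and $W$, the factors $V^{(2)}$ and $W^{(3)}$ are independent over a common subfactor. By Lemma~\ref{L:ind}(ii), the projections onto their closures commute. Hence $\Phi E_VE_W=\Phi E_WE_V$, and $\Phi$ is injective on $\CA(Y)$.
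\end{proof}

Fixing all functions but $f_i$ in a dual function defines an operator $H_i$ on $L^2(Y)$. We call it a \emph{slot operator}. It satisfies $|H_if|\leq CQ_i|f|$, and by \eqref{E:key} it commutes with the projections onto closed factors. Both $H_i$ and $H_i^*$ are compatible with extensions.

\begin{lemma}\label{L:pure}
There are an ergodic extension $X$ of $Z$ and a nonzero $\chi\in\CD(X)$ with $\chi\perp\CO$ such that, in every ergodic extension of $X$, every closed factor is orthogonal to $\chi$ or contains $X$.
\end{lemma}
\begin{proof}
Let $Y$ be an ergodic extension of $Z$, and let $E_1,E_2,\ldots$ be projections onto closed factors. We first show that $\CD(Y)$ is spanned by joint eigenvectors of the $E_n$.

If $0\neq f\in\CD(Y)$, then for each $i$ some slot operator has $H_i^*f\neq0$, and $H_iH_i^*f$ is again a nonzero element of $\CD(Y)$. Hence the ranges of the products $L=H_2H_2^*\cdots H_kH_k^*$ span a dense subspace of $\CD(Y)$. Such an $L$ has a bounded density with respect to the joining in \eqref{E:chain}, so
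\[
(Lf)_z=\int L_{z,s}f_{z+s}\,d\sigma(s)
\]
with Hilbert--Schmidt operators $L_{z,s}\colon L^2(\mu_{z+s})\to L^2(\mu_z)$. The $E_n$ act fiberwise over $Z$. By uniqueness of this representation, almost every $L_{z,s}$ intertwines them, and they commute on its range. By compactness, the closure of that range is spanned by joint eigenvectors, and applying $L_{z,s}^*$ shows that their joint eigenvalues $\xi\in\{0,1\}^\N$ also occur over $z+s$. The joint eigenvalues over a point form a countable set, which can be enumerated measurably. By Lemma~\ref{L:dirichlet}(ii), those that occur over both $z$ and $z+s$ lie almost surely in a fixed countable set. This proves the claim.

Now take a dual function $D$ on $Y_0$ that is not $\CO$-measurable. For each ergodic extension of $Y_0$ and each sequence of closed factors of it that includes $\CO$, write $D=\sum_\xi D_\xi$ as a sum of joint eigenvectors, and consider $\sum_\xi\norm{D_\xi}_2^4$. By Lemma~\ref{L:ind}(i), this number is unchanged if we pass to a further extension and take closures. By Lemma~\ref{L:commute}, it does not increase when a closed factor is added, and it decreases if that factor splits some $D_\xi$.

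The infimum is therefore attained, on an ergodic component $Y$ of the relative product of a minimizing sequence. Some nonzero $\chi=D_\xi$ is orthogonal to $\CO$. By minimality, $E_V\chi\in\{0,\chi\}$ for every closed factor $V$ of every ergodic extension of $Y$. Let $X$ be the closure of the factor generated by $\chi$; then $\chi=E_X\chi\in\CD(X)$. Any ergodic extension of $X$ can be joined ergodically with $Y$ over $X$, so the conclusion follows from Lemma~\ref{L:ind}(i).
\end{proof}

We fix $X$ and $\chi$ for the rest of this section.

\begin{lemma}\label{L:based}
Let $X',X''$ be copies of $X$ in a system $Y$, joined as in $X\times_{\CO(X)}X$. If $V$ is closed and $W\subset V$ is a factor, then $V$ and $\cl{X'X''W}$ are independent over their intersection.
\end{lemma}
\begin{proof}
Since $\chi\in\CD(X)$, Lemma~\ref{L:pure} shows that $X_1\subset\cl{X_*}$ on a set of ergodic components of $X^*$ of positive measure. Let $F$ be their union. Let $F_2\subset Y^*$ be the intersection of the two pullbacks of $F$, and put $B=\cl{X'X''}$. Then $1_{F_2}f(y_1)$ is $\cl{Y_*}$-measurable for all $f\in L^2(B)$.

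The number $q=\lambda(F_2)$ is positive. Indeed, the relative product of infinitely many copies of $X$ over $\CO(X)$ yields infinitely many exchangeable pullbacks of $F$, and these cannot be pairwise disjoint. Moreover, $E_{Y_1}1_{F_2}$ is an invariant function on the ergodic system $X'X''$, so it equals $q$. For $f\in L^2(B)$ and $h\in\ker\Phi$, we get
\[
0=\langle1_{F_2}f(y_1),h(y_1)\rangle=q\langle f,h\rangle.
\]
Thus $L^2(B)\subset\CA(Y)$, and Lemma~\ref{L:commute} gives $B\ind_{B\cap V}V$. Add $W$ to the base and apply Lemma~\ref{L:ind}(ii).
\end{proof}

\subsection{Triangles}
Closed factors $(A,B,C)$ of an ergodic system $\Upsilon$ form a \emph{half-triangle} if they are pairwise independent over $\CO$, both $A$ and $C$ are closures of copies of $X$, and $\cl{AB}=\cl{CB}$. They form a \emph{triangle} if also $B\subset\cl{AC}$.

A half-triangle exists. Choose a slot operator $H_2$, defined by $f_3,\ldots,f_k$, with $\chi'=H_2^*\chi\neq0$. In any extension, a closed factor orthogonal to $\chi$ is orthogonal to $\chi'$. The function $\bar\chi\otimes\chi'\otimes f_3\otimes\cdots\otimes f_k$ has integral $\norm{\chi'}_2^2$ on $X^*$. On a typical ergodic component where its integral is nonzero, take $A=\cl{X_1}$, $C=\cl{X_2}$ and $B=\cl{X_3\cdots X_k}$. Independence follows from \eqref{E:key} and Lemma~\ref{L:ind}, and $\cl{AB}=\cl{CB}$ follows from Lemma~\ref{L:pure}.

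Given a half-triangle, we \emph{double it over $C$} by forming $\Upsilon\times_C\Upsilon$. The first copy, still called $\Upsilon$, is closed, so the new system is ergodic and has the same $\CO$. The second copies $A'$ and $B'$ are each independent of $\Upsilon$ over $\CO$. Put $\Delta=\cl{AA'}\cap\cl{BB'}$. Since $A\ind_\CO\cl{BB'}$ and $\cl{AA'}\ind_A\Upsilon$, we have $\Delta\ind_\CO\Upsilon$. Lemma~\ref{L:based} gives $\cl{AA'}\ind_\Delta\cl{BB'}$, and so, by Lemma~\ref{L:ind}(ii),
\begin{equation}\label{E:A'}
A'\subset\cl{AA'}\cap\cl{ABB'}=\cl{A\Delta}.
\end{equation}
By symmetry, $(A,\Delta,A')$ is a triangle. Thus triangles exist. If $(A,B,C)$ is itself a triangle, then we also get
\begin{equation}\label{E:B'}
B'\subset\cl{BB'}\cap\cl{BAA'}=\cl{B\Delta}.
\end{equation}

\subsection{Proof of Proposition~\ref{P:bundle}}
\emph{Step 1: Removing the closures.}
Fix a triangle $(A,B,C)$ in $\Upsilon$, with $A=\cl X$. Let $Y$ be the relative product over $\Upsilon$ of infinitely many doublings, alternately over $C$ and over $A$. It is ergodic. The associated factors $\Delta_1,\Delta_2,\ldots$ and $\Upsilon$ are mutually independent over $\CO$. Put
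\[
O_n=\cl{\Delta_1\cdots\Delta_n},\qquad W=\bigvee_nO_n,\qquad\bA=\bigvee_n\cl{AO_n},
\]
and define $\bB$ and $\bC$ in the same way as $\bA$. No closure is taken after the joins. By Lemma~\ref{L:ind}, the factors $\bA,\bB,\bC$ are pairwise independent over $W$, and $W$ is closed in each of them.

Fix $n$, and let $A',B'$ come from a doubling over $C$ with index greater than $n$. Then $AB\ind_{CO_n}A'B'$, so
\[
\cl{ABO_n}\cap\cl{A'B'O_n}=\cl{CO_n}.
\]
By \eqref{E:A'} and \eqref{E:B'}, the factor $\bA\bB$ contains both $ABO_n$ and $A'B'O_n$. By Lemma~\ref{L:ind}(i), $E_{\bA\bB}$ therefore preserves $L^2(\cl{CO_n})$. Letting $n\to\infty$, we get $\bC\ind_{C^0}\bA\bB$, where $C^0=\bC\cap\bA\bB$. In the same way, $\bA\ind_{A^0}\bC\bB$, where $A^0=\bA\cap\bC\bB$. It follows that
\begin{equation}\label{E:quasi}
A^0\bB=\bA\bB\cap\bC\bB=C^0\bB.
\end{equation}
Since $A\subset\cl{CB}$, Lemma~\ref{L:ind}(ii) also gives $X\subset\cl{A^0}$.

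\smallskip
\emph{Step 2: Compact groups.}
By \eqref{E:quasi} and independence, almost every point $b$ of $\bB$ over $w\in W$ determines an isomorphism $\phi_b\colon A^0_w\to C^0_w$ between the fiber probability spaces. In $Y\times_\bC Y$, with primes denoting second copies, let $\psi=\phi_{b'}^{-1}\phi_b$. This automorphism of $A^0_w$ maps the first $A^0$-coordinate to the second.

Each of the triples $(\bA,\bB,\bB')$ and $(\bA,\bA',\bB)$ is independent over $W$. By Lemma~\ref{L:ind}(i), $\bA\ind_W\cl{\bB\bB'}$ and $\bB\ind_W\cl{\bA\bA'}$. The first relation gives, for $f,h\in L^\infty(A^0)$,
\[
\int_{A^0_w}f\cdot h\circ\psi=E_{\cl{\bB\bB'}}(f\otimes h).
\]
By Lemma~\ref{L:based}, the right side is measurable with respect to $\cl{XX'W}=\cl{\bA\bA'}$. Hence $\psi$ is independent of $b$ given $w$. Let $\rho_w$ be its conditional law, which is symmetric. For conditionally independent $b,b',b''$, the maps $\phi_{b'}^{-1}\phi_b$ and $\phi_{b''}^{-1}\phi_b$ are then independent, and their quotient $\phi_{b''}^{-1}\phi_{b'}$ has law $\rho_w$. So $\rho_w*\rho_w=\rho_w$.

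An idempotent probability measure on a Polish group is the Haar measure of a compact subgroup \cite[Chapter~III, \S3]{Pa}. Call this subgroup $H_w$. The family $(H_w)$ is equivariant, and $H_w$ acts ergodically on $A^0_w$, because $\bA\ind_W\bA'$. The system $W\ltimes H$ of pairs $(w,\psi)$ is a factor of $\bB\bB'$, so $W$ is closed in it.

\smallskip
\emph{Step 3: Characters.}
There are $f_i\in L^\infty(A^0)$, all orthogonal to $W$, with $\int\bigotimes_if_i\,d\lambda\neq0$. Otherwise \eqref{E:key} would give $A^0_1\ind_{W_1}A^0_*$ in $Y^*$. Since $\chi\in L^2(\cl{A^0})$ and $\chi\perp\cl W$, Lemma~\ref{L:ind}(ii) would then give $\chi(y_1)\perp X_*$, contrary to $0\neq\chi\in\CD(X)$.

By the Peter--Weyl theorem and approximation, we may assume that $f_i$ is supported over a set $F_i\subset W$, and that over $w\in F_i$ it is isotypic for a nontrivial irreducible representation $\pi_i(w)$ of $H_w$, of constant dimension $d_i$. Let $\pi_i^a$ be the representation $\pi_i(T^{g_i}w)$ transported to $H_w$. The set of $w$ for which all $\pi_i^a$ are defined and $\bigotimes_i\pi_i^a$ has a nonzero invariant vector has positive $\M$-average measure.

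Apply the induction hypothesis on $W\ltimes H$ to the functions $1_{F_i}|\operatorname{tr}\pi_i|^2$, $i\neq j$. It shows that replacing them by their conditional expectations $1_{F_i}$ changes their correlation by a null function. The Haar integral of $\prod_{i\neq j}|\operatorname{tr}\pi_i^a|^2$ is $1$ if $\bigotimes_{i\neq j}\pi_i^a$ is irreducible, and at least $2$ otherwise. So the set of $w$ for which this product is reducible has null measure.

Consequently, for some $a$ and $w$, each $\bigotimes_{i\neq j}\pi_i^a$ is irreducible and dual to $\pi_j^a$. Then $d_j=\prod_{i\neq j}d_i$ for every $j$. As $k\geq3$, all $d_i$ equal $1$. Let $M_w$ be the group of one-dimensional characters of $H_w$, and let $x_i=\pi_i$. Then \eqref{E:relation} holds, and $M$ is aperiodic because $W$ is closed in $W\ltimes H$.\qed

\section{Proof of Theorem~\ref{T:distal} -- Excluding relations in bundles}\label{S:bundles}

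We now show that \eqref{E:relation} is impossible. This will complete the proofs of Proposition~\ref{P:main} and Theorem~\ref{T:distal}.

\subsection{Transport operators}
Let $M$ be an aperiodic bundle over an ergodic extension $W$ of $Z$. For $a\in\Z^k$ and $w\in W$, put $w_i=T^{g_i}w$ and
\[
R=\Big\{(x_1,\ldots,x_k)\in M_{w_1}\oplus\cdots\oplus M_{w_k}\colon\sum_iT^{-g_i}x_i=0\Big\}.
\]
A measurable enumeration of the fibers codes $R$ by a point of a Cantor set. Let $\Omega$ be the $\M$-limit of the law of $(w_1,\ldots,w_k,R)$. Since each $w_i$ has law $\mu$, this limit exists, does not depend on the enumeration, and is a system over which $R$ is a bundle. As in Section~\ref{SS:join}, its conditional law given $w_i$ does not change when $W$ is extended. By the induction hypothesis for $W\ltimes\widehat M$, almost surely every nonzero element of $R$ has all its coordinates nonzero. Condition \eqref{E:relation} implies that $R\neq0$ with positive probability.

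By \eqref{E:sub}, the closure of the projection of $R$ to $M_{w_1}\oplus M_{w_i}$ meets both summands trivially. It is thus the graph of an isomorphism $\phi_i$ from a subgroup of $M_{w_1}$ onto a subgroup of $M_{w_i}$. Define a positivity preserving contraction of $L^2(\Sigma)$ by
\[
P_if(x)=\E\big(f(\phi_ix)\,\big|\,w_1=w\big),\qquad x\in M_w\setminus\{0\},
\]
where $f(\phi_ix)=0$ if $\phi_ix$ is undefined. It commutes with the unitaries $U^gf=f\circ T^{-g}$. For $t\in\Theta$, let $V_t$ be multiplication by $t(z(w))$.

An \emph{extension} of $M$ is an aperiodic bundle $M'$ over an ergodic extension of $W$ that contains the pullback of $M$. It gives an isometry $J\colon L^2(\Sigma)\to L^2(\Sigma')$, and $\phi_i'$ extends $\phi_i$. Call $M$ \emph{sated} if in every extension the domain and range of each $\phi_i'$ meet $M$ only in the domain and range of $\phi_i$. In that case
\begin{equation}\label{E:natural}
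P_i'J=JP_i,\qquad P_i'^*J=JP_i^*.
\end{equation}
Every bundle has a sated extension. Indeed, the probabilities that a given section lies in the domain or in the range of $\phi_i$ are bounded and increase under extension. Build a tower in which each of these countably many quantities is, infinitely often, brought within an error tending to $0$ of its supremum over all further extensions, and take the limit. Limits of towers of sated bundles are sated, and so are pullbacks of sated bundles. We assume from now on that $M$ is sated.

\begin{lemma}\label{L:normal}
The operators $V_t^*P_iV_t$, for $t\in\Theta$ and $2\leq i\leq k$, and their adjoints all commute.
\end{lemma}
\begin{proof}
Over an ergodic component $\omega$ of $\Omega$, form the \emph{amalgam} $(M_{w_1}\oplus M_{w_i})/\{(x,-\phi_ix)\}$. It is aperiodic and extends $M$ in two ways, with isometries $J_1$ and $J_i$. The two factor maps to $Z$ differ by a constant $s_\omega$, which does not affect conjugation by $V_t$. By \eqref{E:natural}, $J_1^*J_i$ and its adjoint commute with all the operators in the statement. Since $V_t^*P_iV_t=\int t(s_\omega)J_1^*J_i\,d\omega$, the lemma follows.
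\end{proof}

\subsection{A kernel}
Let $\sQ=P_2P_2^*\cdots P_kP_k^*$. Gluing copies of $\Omega$ relatively independently shows that $\sQ$ is defined in the same way as $P_i$, from a random partial isomorphism $M_w\to M_{w'}$, where $(w,w')$ has the law in \eqref{E:chain}. Conditioning on $s$ gives contractions $\sQ^s$. For $h\in L^1(\sigma)$, put
\[
\sQ_h=\int h(s)\sQ^s\,d\sigma(s),\qquad\text{so that}\qquad V_t^*\sQ_hV_t=\sQ_{th}.
\]
By Lemma~\ref{L:normal}, the $\sQ_h$ generate a commutative $C^*$-algebra. As $\norm{\sQ_h}\leq\norm h_1$, there is a projection-valued measure $\mathsf E$ on the unit ball of $L^\infty(\sigma)$ with $\sQ_h=\int(\int h\psi\,d\sigma)\,d\mathsf E(\psi)$.

Let $\Sigma_{\rm rel}$ be the set of $x\in M_w\setminus\{0\}$ that, given $w_1=w$, are the first coordinate of an element of $R$ with positive probability. It has positive measure. If $f\geq0$ does not vanish on $\Sigma_{\rm rel}$, then neither does $P_iP_i^*f$. So $\sQ1_{\Sigma_{\rm rel}}\neq0$. Hence there is $\psi_0\neq0$ such that $\mathsf E(B)1_{\Sigma_{\rm rel}}\neq0$ for every $L^2(\sigma)$-ball $B$ centered at $\psi_0$.

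By Lemma~\ref{L:dirichlet}(i), we can fix such a ball, of radius less than $\norm{\psi_0}_2/2$, whose translates $tB$, $t\in\Theta$, overlap at most $C_0$ times for some $C_0$. The projection $\Pi=\mathsf E(B)$ then satisfies
\begin{equation}\label{E:overlap}
\sum_{t\in\Theta}V_t^*\Pi V_t\leq C_0.
\end{equation}
The same ball defines a projection $\Pi'$ in every sated extension. It satisfies \eqref{E:overlap} and $\Pi'J=J\Pi$.

\begin{lemma}
The Hilbert--Schmidt norms $\norm{\Pi'1_A}_{HS}$ are bounded, uniformly over all sated extensions and all their sections $A$.
\end{lemma}
\begin{proof}
We drop the primes. By \eqref{E:chain}, $D=\sQ^s1_A$ maps the fiber over $z+s$ to the fiber over $z$ by an integral kernel. Its value at $(x,x')$ is the conditional probability that the partial isomorphism sends $x$ to $x'\in A$. The sum of these values over $x\in M_w$ is at most $1$, so each fiber operator has Hilbert--Schmidt norm at most $1$.

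Let $(u_n)$ be a measurable family of orthonormal bases of the fibers over $Z$, padded with zeros if necessary. Since $D$ commutes with $V_t$ up to a scalar of modulus $1$, \eqref{E:overlap} gives
\[
\norm{\Pi D}_{HS}^2=\sum_{n,t}\norm{\Pi V_tDu_n}^2\leq C_0\sum_n\norm{Du_n}^2\leq C_0.
\]
Integrating in $s$, we get $\norm{\Pi\sQ_h1_A}_{HS}^2\leq C_0$ for $h=\bar\psi_0$. On the range of $\Pi$, this $\sQ_h$ has an inverse of norm at most $2\norm{\psi_0}_2^{-2}$.
\end{proof}

For a section $A$ of $M$, we have
\[
\norm{\Pi'1_A}_{HS}^2=\norm{\Pi1_A}_{HS}^2+\norm{\Pi'1_A(1-JJ^*)}_{HS}^2.
\]
After a second tower construction, we may therefore assume that the last term vanishes in every sated extension. This fixes $M$ for the rest of the section.

The projection $\Pi$ has an integral kernel. For $x\in\Sigma$, put $v_x=|\Pi(\cdot,x)|\in L^2(\Sigma)$. Then $v_{T^gx}=U^gv_x$, and
\begin{equation}\label{E:v}
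v_x'=Jv_x\quad\text{in every sated extension, for $x$ in the pullback of $\Sigma$.}
\end{equation}
If $u\in L^2(\Sigma)$ is supported on finitely many sections, then $y\mapsto\langle u,v_y\rangle$ is square integrable. Applying this to a countable dense set of such $u$, we see that for almost every $w$,
\begin{equation}\label{E:finite}
\{y\in M_w\colon\norm{v_y}\leq n,\ |\langle u,v_y\rangle|\geq1/n\}\quad\text{is finite for all }u\in L^2(\Sigma),\ n\in\N.
\end{equation}
In particular, for $u\neq0$ only finitely many $y\in M_w$ satisfy $\norm{v_y-u}\leq\frac23\norm u$.

\subsection{Symmetries of a fiber}
Let $\CS=\{S^{(1)},S^{(2)},\ldots\}$ be the semigroup generated by the $U^g$, $P_i$ and $P_i^*$. For $x,y$ in the same fiber, put $\kappa_l(x,y)=\langle S^{(l)}v_x,v_y\rangle$, and call $x$ and $y$ \emph{adjacent} if $\kappa_l(x,y)>0$ for some $l$.

Almost surely, $\phi_i$ preserves each $\kappa_l$, and its domain and range are closed under adjacency. To see this, embed the amalgam in a sated bundle. If $x$ is in the domain of $\phi_i$, then $J_1v_x=v'_x=J_iv_{\phi_ix}$ by \eqref{E:v}, so the first assertion follows from \eqref{E:natural}. Also, $S'^{(l)}v'_x$ is supported on the second copy of $\Sigma$. If $y$ is not in the domain, then it lies outside that copy, and $v_y'$ vanishes there by \eqref{E:v} and the symmetry of $|\Pi'(\cdot,\cdot)|$. So $\kappa_l(x,y)=0$. The range is treated in the same way.

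Call a subset of $\Sigma$ \emph{stable} if its indicator commutes with $\Pi$ and with $\CS$. Since $\Pi$ is built from the $P_i$ and $V_t$, this holds exactly when the set is $G$-invariant and membership in it is almost surely preserved by each $\phi_i$ and $\phi_i^{-1}$. Thus $\{v\neq0\}$ is stable. Its stable subsets form a purely atomic measure algebra: if $\xi$ generates that algebra, then $v_x$ is supported on $\{\xi=\xi(x)\}$, which must therefore have positive measure.

Since $\Pi1_{\Sigma_{\rm rel}}\neq0$, some atom $\Sigma_0$ meets $\Sigma_{\rm rel}$ in positive measure. An element of $R$ with first coordinate in $\Sigma_0$ has all its coordinates there. Let $\CF$ be the essential range of $v$ on $\Sigma_0$. We may thus choose the sections in \eqref{E:relation} so that
\begin{equation}\label{E:F0}
x_i(w)\in\Sigma_0\quad\text{and}\quad v_{x_i(w)}\in\CF_0,\qquad\text{for a compact set }\CF_0\subset\CF\setminus\{0\}.
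\end{equation}

Put $C_w=\Sigma_0\cap M_w$. By ergodicity, for almost every $w$ the vectors $U^gv_y$, $y\in C_w$, form a dense subset of $\CF$. Let $\Gamma_w$ be the group of permutations of $C_w$ that preserve all $\kappa_l$ and all integer linear relations. It acts by automorphisms on the subgroup $M_w^0$ generated by $C_w$. It also acts unitarily on the closed span of $\CF$ by $\gamma U^gv_y=U^gv_{\gamma y}$, and this action commutes with the $U^g$.

For $x\in C_w$, let $C_n(x)$ be the set of points reached from $x$ by at most $n$ steps $y\to y'$ with $\norm{v_{y'}}\leq n$ and $\kappa_l(y,y')\geq1/n$ for some $l\leq n$. It is a finite subset of $C_w$, by \eqref{E:finite} and stability.

\begin{lemma}\label{L:free}
For almost every $w$, we have $C_w=\bigcup_nC_n(x)$ for each $x\in C_w$, and $\Gamma_w$ acts transitively and freely on $C_w$.
\end{lemma}
\begin{proof}
Let $A\subset\Sigma_0$ be the union of the supports of the $S^{(l)}v_y$ with $y\in\bigcup_nC_n(x)$. Its indicator commutes with $\CS$. For any other $y\in C_w$, the function $v_y$ vanishes on $A$. By density, every element of $\CF$ is supported in $A$ or in its complement. So $1_A\Pi=\Pi1_{A'}$ for some set $A'$, and then $1_A$ commutes with $\Pi\Pi^*=\Pi$. Hence $A=\Sigma_0$, which proves the first assertion.

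The isomorphism type of the finite rooted set $C_n(x)$, with its functions $\kappa_l$ and its linear relations, is a Borel function of $x$ with values in a standard Borel space. It is preserved by $G$ and by the $\phi_i$, so it is constant on $\Sigma_0$. K\H onig's lemma now gives transitivity.

The group $\Gamma_w$ is locally compact, with compact open point stabilizers. Let $u$ belong to a countable dense subset of $\CF\setminus\{0\}$. By \eqref{E:finite}, the open set $\{\gamma\in\Gamma_w\colon\norm{\gamma u-u}<\norm u/2\}$ is relatively compact. Choosing $\gamma$ from it according to normalized left Haar measure defines an extension of $W$.

Pass to an ergodic component of this extension, pull back $M$, and let $\sN\subset M^0$ be the kernel of $\gamma-1$. The quotient $M^0/\sN$ embeds in $M$, so $\cl\sN\cap M^0=\sN$ by \eqref{E:sub}. The map $M\to M/\cl\sN$ sends the graph of $\phi_i$ into the graph of the corresponding partial isomorphism for $M/\cl\sN$. So $\phi_i$ and $\phi_i^{-1}$ preserve membership in $\cl\sN$, and the fixed points of $\gamma$ in $\Sigma_0$ form a stable set.

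A point $x$ belongs to this set exactly when $v_x'$ is supported in it. By \eqref{E:v}, the set is thus pulled back from a stable subset of $\Sigma_0$, so it is null or everything. We conclude that almost every $\gamma$ is the identity or has no fixed point. Each point stabilizer is an open subgroup contained in one of the sets above, so it is trivial.
\end{proof}

\subsection{Replacing the action by a finitely generated abelian group}

\begin{lemma}\label{L:untwist}
For almost every $w$ there are a subgroup $\Lambda\cong\Z^d$ of $\Gamma_w$, a map $c\colon G\to\Lambda$ at bounded distance from a homomorphism $G\to\Lambda\otimes\R$, and a finite set $F\subset C_w$, such that:
\begin{enumerate}
\item $T^{-g}x_i(T^gw)\in c(g)F$ whenever the left side is defined;
\item $\{c(ne_j)x\colon n\in\Z\}$ is infinite for every $j\in[m]$ and every nonzero $x\in M^0_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
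Let $\varepsilon=\frac1{10}\min_{u\in\CF_0}\norm u$. Choose finite sets $F_0\subset C_w$ and $G_0\subset G$ such that every element of $\CF_0$ is within $\varepsilon$ of some $U^{h}v_y$ with $h\in G_0$ and $y\in F_0$. We may assume that $\norm{v_y}\geq9\varepsilon$ on $F_0$. On $G\times\Gamma_w$, define the symmetric subadditive function
\[
|h,\gamma|=\max_{y\in F_0}\norm{U^h\gamma v_y-v_y}.
\]
By \eqref{E:finite} and freeness, for each $h$ only finitely many $\gamma$ have $|h,\gamma|\leq4\varepsilon$. So $H=\{\gamma\colon|0,\gamma|=0\}$ is a finite group, and there is $\varepsilon'\in(0,\varepsilon)$ such that $|0,\gamma|\leq4\varepsilon'$ implies $\gamma\in H$.

We claim that the set of $h$ with $|h,\gamma|<\varepsilon'$ for some $\gamma$ is syndetic. Fix $y_0\in F_0$ and $n$ with $F_0\subset C_n(y_0)$. On a set of $w'$ of positive measure, $v$ maps $C_n(x_1(w'))$ into a fixed compact set. The point $T^gw$ lies in this set for a set of $g$ of positive density. For these $g$, choose $\beta_g\in\Gamma_w$ with $\beta_gy_0=T^{-g}x_1(T^gw)$. The tuples $(U^g\beta_gv_y)_{y\in F_0}$ then lie in a compact set. So on a set $D$ of positive upper density they are within $\varepsilon'$ of each other. For $g,g'\in D$ we get $|g-g',\beta_{g'}^{-1}\beta_g|<\varepsilon'$. Since $D-D$ is syndetic, the claim follows.

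For each $g\in G$, choose $(h_g,\gamma_g)$ with $|h_g,\gamma_g|<\varepsilon'$ and $h_g-g$ bounded. By subadditivity, the $\gamma_g$ normalize $H$, their commutators lie in $H$, and $\gamma_{g+g'}^{-1}\gamma_g\gamma_{g'}$ takes finitely many values. Hence $H$ and the $\gamma_g$ generate a finitely generated group with finite commutator subgroup. Such a group has a central free abelian subgroup $\Lambda$ of finite index. Write $\gamma_g$ as the product of $c(g)\in\Lambda$ and one of finitely many coset representatives. Then $c$ is a quasi-homomorphism, so it is at bounded distance from a homomorphism to $\Lambda\otimes\R$.

Let $x=T^{-g}x_i(T^gw)$. By \eqref{E:F0}, $U^gv_x\in\CF_0$. So for some $h\in G_0$ and $y\in F_0$,
\[
\norm{v_{\gamma_g^{-1}x}-U^{h+h_g-g}v_y}<2\varepsilon.
\]
By \eqref{E:finite}, $\gamma_g^{-1}x$ lies in a finite set that does not depend on $g$. This proves (i).

For (ii), first note that if $A\subset\Sigma$ has finite fibers, then almost every $T_j$-orbit in $\Sigma$ visits $A$ with frequency $0$. When $A$ has finite measure, this follows from the ergodic theorem and aperiodicity. In general, $A$ has finite measure outside an arbitrarily small subset of the base, and we also use the ergodic theorem on $W$. We take $w$ typical for the following countably many sets $A(u,n,r)$, where $u$ runs through a countable dense subset of $\CF\setminus\{0\}$: the set $A(u,n,r)$ consists of the nonzero signed sums of $r$ elements of some $C_n(y)$ with $\norm{v_y-u}<\norm u/2$.

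A nonzero $x\in M_w^0$ is a signed sum of $r$ elements of $C_n(y_0)$, for some $n$ and $r$. Moreover, $v_{T^g\gamma_gy_0}$ is within $\varepsilon$ of one of the finitely many vectors $U^{g-h_g}v_{y_0}$. Hence all the points $T^g\gamma_gx$ lie in a finite union of the sets $A(u,n,r)$. If (ii) failed for $x$ and $j$, then $\gamma_gx$ would take finitely many values for $g\in\Z e_j$. The $T_j$-orbit of one of these values would visit that union with positive upper frequency, a contradiction.
\end{proof}

\subsection{Valuations}
We use the following standard fact. If $\K$ is a finitely generated field, $\Lambda'\subset\K^\times$ is a finitely generated group and $0\neq\theta\in\Lambda'\otimes\R$, then some absolute value on $\K$ has $\log|\theta|>0$, where $\log|\cdot|$ is extended linearly. Indeed, let $\K_0$ be the algebraic closure of the prime field in $\K$. On a normal projective model of $\K/\K_0$, the divisor of $\theta$ has degree $0$, so it has a pole unless it vanishes. If it vanishes, then $\theta\in(\Lambda'\cap\K_0^\times)\otimes\R$, so $\K_0$ is a number field. Dirichlet's $S$-unit theorem and the product formula then give a suitable absolute value on $\K_0$, which extends to $\K$.

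Fix $w$ as in Lemma~\ref{L:untwist}, and fix $y_1,\ldots,y_k\in F$. We claim that
\begin{equation}\label{E:unit}
\nu_N\Big\{a\colon\sum_ic(g_i)y_i=0\Big\}\to0.
\end{equation}
The $y_i$ generate a nonzero module over the Noetherian ring $\Z[\Lambda]$. Let $\mathfrak p=\operatorname{Ann}(x)$ be an associated prime, and let $\K$ be the fraction field of $\Z[\Lambda]/\mathfrak p$. By Nakayama's lemma, the module has a nonzero homomorphism to $\K$. So the equation in \eqref{E:unit} implies
\[
\sum_i\alpha_i\,c'(g_i)=0,
\]
where $c'$ is the image of $c$ in $\K^\times$, the $\alpha_i\in\K$ are fixed, and $\alpha_{i_0}\neq0$ for some $i_0$.

For any absolute value on $\K$, we have $\log|c'(g)|=\omega(g)+O(1)$ for a homomorphism $\omega\colon G\to\R$. Let $j=\eta_{i_0}$. By Lemma~\ref{L:untwist}(ii) for $x$, the set $c'(\Z e_j)$ is infinite. So the fact above gives one absolute value with $\omega(e_j)>0$ and one with $\omega(e_j)<0$. For each $a$, use one for which $\omega(g_{i_0})\geq0$.

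In a vanishing sum, the two largest terms have comparable absolute values. Hence there are $i\neq i'$ with
\[
\omega(g_i-g_{i'})=O(1)\qquad\text{and}\qquad\omega(g_i)\geq\omega(g_{i_0})-O(1).
\]
If $\omega(e_{\eta_i})=0$, then $a_{i_0}=O(1)$. Otherwise $\omega$ is nonzero on $G_{ii'}$. In both cases \eqref{E:strip} applies, and \eqref{E:unit} follows.

By Lemma~\ref{L:untwist}(i) and \eqref{E:unit}, for almost every $w$ the set of $a$ satisfying the equation in \eqref{E:relation} has $\nu_N$-measure tending to $0$. By dominated convergence, this contradicts \eqref{E:relation}. Proposition~\ref{P:main} and Theorem~\ref{T:distal} are proved.\qed

\section{Proof of Theorem~\ref{T:main} and Corollary~\ref{C:total}}\label{S:main}

We use irrational equidistribution only through two of its consequences: each $a_i$ and each pair $(a_i,a_j)$, $i\neq j$, is diffuse, and $S_N(t)\to0$ for all non-rational $t\in\prod_j\spec(T_j)$.

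Commuting ergodic transformations have the same eigenfunctions, and an eigenfunction is rational exactly when one of its powers is constant. So the $T_j$ share a Kronecker factor $\CK$ and a rational Kronecker factor, which is a rotation on a procyclic group $R$. Take $k=2\ell$ and $\nu_N$ as in the deduction of Theorem~\ref{T:distal} in Section~\ref{SS:scheme}. Let $\lambda$ be the limit joining on $X^k$ along an arbitrary nonprincipal ultrafilter. Let $\rho$ be its image on $R^k$, and let $\lambda^0$ be the relatively independent extension of $\rho$ to $X^k$. It suffices to prove that $\lambda=\lambda^0$.

Testing on eigenfunctions shows that $\lambda=\lambda^0$ on $\CK^k$. By rational decay, it also shows that $\hat\rho$ tends to $0$ at infinity. Consequently, if $u_l\to u$ and $u'_l\to u'$ weak* in $L^\infty(R)$, then
\begin{equation}\label{E:compact}
\int h\cdot u_l(z_i)\,u_l'(z_{i'})\,d\rho\to\int h\cdot u(z_i)\,u'(z_{i'})\,d\rho\qquad(i\neq i',\ h\in L^1(\rho)).
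\end{equation}
It is enough to check this when $h$ is a character. In that case the invariance of $\rho$ under diagonal translations pairs each Fourier coefficient of $u_l$ with a single coefficient of $u_l'$, with a weight that tends to $0$ at infinity.

We recall that for ergodic $T_j$, the space $L^2(K_j(W))$ is an orthogonal sum of irreducible $T_j$-invariant modules of finite rank over $W$ \cite{Fu77}. Each has a bounded relatively orthonormal basis $\vec f$, with $T_j^n\vec f=U(n,\cdot)\vec f$ for a unitary matrix cocycle $U$ on $W$.

\begin{lemma}\label{L:invariant}
For each $j$, every function on $(X^k,\lambda^0)$ that is invariant under the diagonal action of $T_j$ is $\CK^k$-measurable.
\end{lemma}
\begin{proof}
Write the action of $T_j$ on $R$ as $z\mapsto z+1$. By \eqref{E:wm}, invariant functions are $K_j(R)^k$-measurable. So consider irreducible modules over $R$, with cocycles $U_i$ of size $d_i$, and a nonzero $\Psi\colon R^k\to\bigotimes_i\mathbb C^{d_i}$ such that, $\rho$-almost everywhere,
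\begin{equation}\label{E:Psi}
\Psi(z_1+n,\ldots,z_k+n)=\bigotimes_iU_i(n,z_i)\,\Psi(z_1,\ldots,z_k).
\end{equation}
We may assume $|\Psi|\leq1$. We must show that the modules are $\CK$-measurable. Using the Hilbert--Schmidt norm $|\cdot|$ on matrices, put
\[
\varepsilon(n,l)=\max_i\ \max_{r\in l!R}\ \norm{U_i(n,\cdot+r)-U_i(n,\cdot)}_2.
\]
This is subadditive in $n$ and decreasing in $l$, and $\varepsilon(1,l)\to0$. If $\sup_{n\geq0}\varepsilon(n,l)\to0$, then each family $(U_i(n,\cdot))_{n\geq0}$ is precompact in $L^2$. The basis functions are then almost periodic, and we are done.

Otherwise, for every sufficiently small $\varepsilon>0$ there are $n_l$ with $\varepsilon(n_l,l)\to\varepsilon$. Let $r_l$ attain the maximum, and define
\[
B_{i,l}(z)=U_i(n_l,z)^{-1}U_i(n_l,z+r_l)-I.
\]
Pass to a subsequence along which all $B_{i,l}$ and $|B_{i,l}|^2$ converge weak*. The cocycle identity gives $\norm{\,|B_{i,l}(\cdot+1)|-|B_{i,l}|\,}_2\leq2\varepsilon(1,l)$. So the limit of $|B_{i,l}|^2$ is a constant $b_i$, and $\max_ib_i=\varepsilon^2$. The limit $B_i$ of $B_{i,l}$ therefore satisfies $|B_i|\leq\varepsilon$ almost everywhere.

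We also have $\norm{B_i}_1\leq\varepsilon^2$. Indeed, write $U=U_i(n_l,\cdot)$, let $\tilde U$ be its average over cosets of $l!R$, and put $D=U(\cdot+r_l)-U$. Then $B_{i,l}=\tilde U^*D+(U-\tilde U)^*D$. The first term has mean $0$ on each coset of $l!R$, and the second has $L^1$ norm at most $\varepsilon(n_l,l)^2$.

Since $r_l\to0$, \eqref{E:Psi} gives $\bigotimes_i(I+B_{i,l}(z_i))\Psi-\Psi\to0$ in $L^2(\rho)$. By \eqref{E:compact}, for $i\neq i'$,
\[
\int|B_{i,l}(z_i)|^2|B_{i',l}(z_{i'})|^2\,d\rho\to b_ib_{i'}\leq\varepsilon^4,\qquad
\langle B_{i,l}\Psi,B_{i',l}\Psi\rangle\to\langle B_i\Psi,B_{i'}\Psi\rangle=O(\varepsilon^3),
\]
where $B_{i,l}$ acts on the $i$-th tensor factor. Expanding the tensor product, the first estimate yields $\limsup_l\norm{\sum_iB_{i,l}\Psi}_2=O(\varepsilon^2)$. The second then yields $\limsup_l\sum_i\norm{B_{i,l}\Psi}_2^2=O(\varepsilon^3)$.

On the other hand, the conditional expectation given $z_i$ of the partial trace of $\Psi\Psi^*$ over the other factors is an invariant endomorphism of the $i$-th module. By irreducibility it is a constant scalar, so $\norm{B_{i,l}\Psi}_2^2\to b_i\norm\Psi_2^2/d_i$. Hence $\varepsilon^2=O(\varepsilon^3)$, with a constant independent of $\varepsilon$. This is false for small $\varepsilon$.
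\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We use Furstenberg's argument for relative unique ergodicity. Suppose that $\lambda=\lambda^0$ on $W^k$, for a factor $W\supset\CK$. Let $\vec f_1,\ldots,\vec f_k$ be bases of modules in $L^2(K_j(W))$, one of them orthogonal to $W$. Put $\Psi=\E_\lambda(\bigotimes_i\vec f_i\,|\,W^k)$. The function $F=\langle\bigotimes_i\vec f_i,\Psi\rangle$ is $T_j$-invariant on $(X^k,\lambda^0)$, so it is $W^k$-measurable by Lemma~\ref{L:invariant}. But
\[
\E_{\lambda^0}(F\,|\,W^k)=0\qquad\text{and}\qquad\E_{\lambda^0}(|F|^2\,|\,W^k)=|\Psi|^2.
\]
So $\Psi=0$, and $\lambda=\lambda^0$ on $K_j(W)^k$. By transfinite induction starting from $\CK$, the two joinings agree on $\CO^k$. By Proposition~\ref{P:main}, they agree on $X^k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:total}]
Irrational rotations of $\T$ show that (ii) implies (i). Assume (i). Then each $a_j$ is diffuse. To see that $(a_i,a_j)$ is diffuse, we need only consider a continuous measure $\tau$ on a line with one rational coordinate, say $\{r\}\times\T$. For such a measure,
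\[
\int|\E_{n\in[N]}\,e(a_i(n)r+a_j(n)t)|^2\,d\tau(t)\leq\E_{n,n'\in[N]}\,|\hat\tau(a_j(n)-a_j(n'))|\to0.
\]
The spectrum of a totally ergodic transformation contains no nonzero rational number. So all the assumptions used in this section hold, and the rational Kronecker factor is trivial.
\end{proof}

\section{Proof of Theorem~\ref{T:counter}}\label{S:counter}

\subsection{A curve}
Let $(c_0,c_1,c_2,c_3)=(2,2,-1,-3)$, and put $P(s)=c_0+\sum_{j=1}^3c_je(s_j)$ for $s\in\R^3$. Then $P(0)=0$ and $P(\frac12,0,0)=-4$. For $r\in[\frac52,\frac72]$, define $\theta,\alpha,\beta\in(0,\pi)$ by
\[
\cos\theta=\frac r4,\qquad\cos\alpha=\frac{r^2-8}{2r},\qquad\cos\beta=\frac{r^2+8}{6r}.
\]
Then $2+2e^{2i\theta}=re^{i\theta}$ and $e^{i\alpha}+3e^{-i\beta}=r$. So $P$ vanishes on the analytic arc
\[
s(r)=\tfrac1{2\pi}(2\theta,\ \theta+\alpha,\ \theta-\beta).
\]
Up to a common nonzero factor, the derivatives of $\theta,\alpha,\beta$ are $r\sqrt{r^2-4}$, $r^2+8$ and $r^2-8$. These are linearly independent, so the arc lies in no plane. Let $\omega$ be the law of $s(r)$ for uniformly distributed $r$. Then $|\hat\omega(\xi)|<1$ for $\xi\neq0$, and $\hat\omega$ tends to $0$ at infinity by van der Corput's lemma. Therefore
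\begin{equation}\label{E:cramer}
|\hat\omega(\xi_k)|\to1\quad\Longrightarrow\quad\xi_k\to0.
\end{equation}

\subsection{The sequences}
Choose positive integers $m_k$ divisible by $2k$, with $\varepsilon=\sum_k1/m_k$ small. Put $L_0=1$ and $L_k=m_1\cdots m_k$. Let $s_k$ have law $\omega$ and let $\epsilon_k$ be uniform on $\{0,1\}^3$, all independently, and put $d_k=\lfloor m_ks_k\rfloor+\epsilon_k\in\Z^3$. Let $\nu_K$ be the law of $\sum_{k\leq K}L_{k-1}d_k$, and let $\nu_K'$ be its translate by $(L_{K+1}/2,0,0)$.

If $t\in\T^3$ is rational, then $L_kt=0$ for large $k$. So $\hat\nu_K(t)$ and $\hat\nu_K'(t)$ are eventually equal to the same constant.

Now suppose that $|\hat\nu_K(t)|=|\hat\nu_K'(t)|$ does not tend to $0$. Let $t_k\in[-\frac12,\frac12)^3$ represent $L_{k-1}t$. Since $|\hat\nu_K(t)|=\prod_{k\leq K}|\E\,e(t_k\cdot d_k)|$, the factors tend to $1$. The summand $\epsilon_k$ forces $t_k\to0$. Then $|\hat\omega(m_kt_k)|\to1$, so $m_kt_k\to0$ by \eqref{E:cramer}. Thus $t_{k+1}=m_kt_k$ in $\R^3$ for all large $k$, which forces $t_k=0$ eventually. So $t$ is rational.

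Approximate the finitely supported measures $\nu_1,\nu_1',\nu_2,\nu_2',\ldots$ by empirical measures of finite lists, with total variation error tending to $0$. Form $(a_1(n),a_2(n),a_3(n))_{n\in\N}$ by writing down these lists in order, each repeated very many times. If the numbers of repetitions grow fast enough, the empirical measure of the first $N$ terms is within $o(1)$ of a convex combination of two consecutive measures. At the end of each block of repetitions, it is within $o(1)$ of the corresponding measure. By the preceding paragraphs, the sequences are good for irrational equidistribution and rational convergence.

\subsection{The system}
On $(\varprojlim\Z/L_k\Z)\times\T$ with Haar measure, let
\[
T(z,y)=\Big(z+1,\ y+\sum_{k\geq1}\Big(\cos\frac{2\pi(z+1)}{L_k}-\cos\frac{2\pi z}{L_k}\Big)\Big).
\]
The series converges uniformly. Put $f_j(z,y)=e(c_jy)$. Since $\sum_jc_j=0$, for $a\in\Z^3$ we have
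\[
C(a):=\int f_0\cdot T^{a_1}f_1\cdot T^{a_2}f_2\cdot T^{a_3}f_3=\int e\Big(\sum_k\operatorname{Re}\big(e(z/L_k)P(a/L_k)\big)\Big)\,dz.
\]
If $a$ has law $\nu_K$, then $a/L_k\equiv s_k+O(1/m_k)$ modulo $\Z^3$ for $k\leq K$, and $a/L_k=O(1/m_k)$ for $k>K$. So $P(a/L_k)=O(1/m_k)$ for all $k$, and $C(a)=1+O(\varepsilon)$.

If $a$ has law $\nu_K'$, the same estimates hold, except that $P(a/L_{K+1})=-4+O(1/m_{K+1})$. So
\[
C(a)=\int_0^1e(4\cos2\pi x)\,dx+O(\varepsilon),
\]
and this integral has modulus less than $1$. For small $\varepsilon$, the averages $\E_{n\in[N]}\,C(a_1(n),a_2(n),a_3(n))$ therefore diverge. By dominated convergence, the corresponding averages diverge on some ergodic component of $T$, and we restrict $T$ to that component.

If $\Krat(T)$ were characteristic, then rational convergence would imply convergence of \eqref{E:av}. So it is not characteristic, and by \cite[Theorem~2.2]{FK} the sequences are not good for seminorm control.\qed

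\end{document}
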